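# A short proof that compact spaces with an $\omega^\omega$-base are first countable when $\omega_1<\mathfrak b$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dow and Feng proved that, if $\omega_1<\mathfrak b$, every compact space with an $\omega^\omega$-base is first countable. They also proved this for $\mathcal K(M)$-bases whenever $M$ is separable metrizable and $\mathcal K(M)$ has calibre $\omega_1$. Their proof uses the Juhász–Szentmiklóssy theorem on convergent free sequences. We prove the general theorem directly from the definitions in less than a page. We also recover their results on countably tight compact spaces and on the countability of scattered compact spaces.

## 1. Introduction

All compact spaces are Hausdorff. Let $P$ be a poset. A *$P$-base at a point* $x$ is a base $(U_p)_{p\in P}$ of neighbourhoods of $x$ such that $U_q\subseteq U_p$ whenever $p\le q$. Passing to interiors, we always take the $U_p$ to be open. A space *has a $P$-base* if it has one at every point.

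The poset $P$ has *calibre $\omega_1$* if for every family $(p_\alpha)_{\alpha<\omega_1}$ in $P$ there is $r\in P$ with $p_\alpha\le r$ for uncountably many $\alpha$. By the pigeonhole principle, this is equivalent to saying that every uncountable subset of $P$ has an uncountable bounded subset.

We order $\omega^\omega$ pointwise. We write $\mathcal K(M)$ for the family of compact subsets of $M$, ordered by inclusion. As usual, $\mathfrak b$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination.

**Theorem A** (Dow–Feng [6, Theorem 3.9 and Corollary 3.10]).

1. *If $M$ is separable metrizable and $\mathcal K(M)$ has calibre $\omega_1$, then every compact space with a $\mathcal K(M)$-base is first countable.*
2. *If $\omega_1<\mathfrak b$, then every compact space with an $\omega^\omega$-base is first countable.*

Part 2 solved Problem 8.7.7 of Banakh [3]. Its hypothesis is necessary: if $\mathfrak b=\omega_1$, then $\omega_1+1$ has an $\omega^\omega$-base [6, §2].

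### Previous proofs

The proof in [6] has two halves.

The first half shows that the space is countably tight. By Arhangel'skii's theorem [1], a compact space of uncountable tightness contains a free sequence of length $\omega_1$. By the much deeper theorem of Juhász and Szentmiklóssy [9], it then contains a *convergent* one. This contradicts the calibre assumption.

The second half [6, Theorem 3.8] passes from countable tightness to first countability. It adapts the technique of Cascales, Orihuela and Tkachuk [5]. A compact cover of $X\setminus\{x\}$ is enlarged, and the Hausdorff metric on $\mathcal K(M)$ is used to prove an upper semicontinuity property of the enlarged cover.

One can replace the second half by a chain of three other theorems:

- a space with such a base has the strong Pytkeev$^*$ property (Banakh [3] for $\omega^\omega$, Feng and Nukala [8] in general);
- a countably tight, countably compact regular space has countable fan tightness (Arhangel'skii and Bella [2]);
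- these two properties together imply first countability (Sakai and Banakh; see [4, §4]).

This route still needs the first half, and the proof in [8] uses Talagrand's characterization of meagre filters. I know of no simpler proof of Theorem A in the literature.

### What is new

The contribution of this note is a single short argument that replaces both halves and quotes none of these theorems. It needs no convergent $\omega_1$-sequence, no Hausdorff metric and no semicontinuity step. Compactness is used only to obtain closed neighbourhoods, cluster points of ordinary sequences, and one point in an intersection of closed sets.

To treat $\omega^\omega$ and $\mathcal K(M)$ together, we state the result with a hypothesis on $P$ taken from [8].

**Theorem B.** *Let $P$ be a poset with a second-countable topology in which every convergent sequence has an upper bound. If $P$ has calibre $\omega_1$, then every compact space $X$ with a $P$-base is first countable.*

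The novelty claimed is the proof. For directed $P$, the statement can also be assembled from the results listed above.

The individual devices have precedents. The sets $U_B$ in Step 1 are used in [3, 7, 8] and, in complementary form, in [5, 6]. Step 2 is in the spirit of [2]. The recursion in Step 3 is Arhangel'skii's construction of a free sequence [1], and a similar passage from a free sequence to a neighbourhood filter occurs in Milovich [10, Lemma 3.1]. The separate forcing example in [6, §5] is not considered here.

## 2. Proof of Theorem B

Suppose that $x\in X$ has no countable neighbourhood base. Let $(U_q)_{q\in P}$ be a $P$-base at $x$.

**Step 1: a set of cluster points.** Fix a countable base $\mathcal B$ of nonempty open sets for $P$, and put
$$U_B=\bigcap_{q\in B}U_q\qquad(B\in\mathcal B).$$
Those $U_B$ that are neighbourhoods of $x$ cannot form a base at $x$, so some $U_p$ contains none of them. Choose from $\mathcal B$ a decreasing local base $B_0\supseteq B_1\supseteq\cdots$ at $p$. Since $U_{B_n}\subseteq U_p$, no $U_{B_n}$ is a neighbourhood of $x$.

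Let $C$ be the set of all cluster points of sequences $(a_n)_{n\in\omega}$ in $X$ that satisfy $a_n\notin U_{B_n}$ for every $n$.

**Step 2: two properties of $C$.**

**(a)** *If $N_0,N_1,\dots$ are closed neighbourhoods of $x$, then $C\cap\bigcap_nN_n\ne\emptyset$.*

Since $U_{B_n}$ is not a neighbourhood of $x$, we can pick $a_n\in(N_0\cap\dots\cap N_n)\setminus U_{B_n}$. By compactness $(a_n)$ has a cluster point, and it lies in $C\cap\bigcap_nN_n$.

**(b)** *Every countable subset of $C$ is disjoint from some $U_r$.*

Let $c_0,c_1,\ldots\in C$. Each $c_k$ is a cluster point of a sequence $(a_{k,n})_{n\in\omega}$ with $a_{k,n}\notin U_{q_{k,n}}$ for some $q_{k,n}\in B_n$. The elements $q_{k,n}$ with $k\le n$, listed by increasing $n$, form a sequence converging to $p$. So they have an upper bound $r$. Then $a_{k,n}\notin U_r$ for all $n\ge k$. Since $U_r$ is open, $c_k\notin U_r$ for every $k$.

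**Step 3: the contradiction.** By recursion on $\alpha<\omega_1$, choose a closed neighbourhood $V_\alpha$ of $x$ and then a point $y_\alpha$ such that
$$V_\alpha\cap\overline{Y_\alpha}=\emptyset
\qquad\text{and}\qquad
y_\alpha\in C\cap\bigcap_{\beta\le\alpha}V_\beta,$$
where $Y_\alpha=\{y_\beta:\beta<\alpha\}$. The set $V_\alpha$ exists by (b) and regularity, and the point $y_\alpha$ exists by (a).

Put $Y=\{y_\alpha:\alpha<\omega_1\}$. The closed sets $\overline Y\cap V_\alpha$ have the finite intersection property, so there is a point
$$z\in\overline Y\cap\bigcap_{\alpha<\omega_1}V_\alpha .$$

Let $(W_q)_{q\in P}$ be a $P$-base at $z$. For each $\alpha$ we have $z\notin\overline{Y_\alpha}$, so there is $p_\alpha\in P$ with $W_{p_\alpha}\cap Y_\alpha=\emptyset$. By calibre $\omega_1$, some $s\in P$ lies above $p_\alpha$ for uncountably many $\alpha$. Then $W_s$ misses $Y_\alpha$ for cofinally many $\alpha<\omega_1$, and therefore misses $Y$. This contradicts $z\in\overline Y$. $\square$

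## 3. Proof of Theorem A

We check the hypotheses of Theorem B. These facts are standard, and the proofs are included for completeness.

**Part 1.** Give $\mathcal K(M)$ the topology with basic open sets $\{K:K\subseteq O\}$, where $O$ is open in $M$. It suffices to let $O$ range over finite unions of members of a countable base of $M$, so this topology is second countable.

Suppose $K_n\to K$, and put $L=K\cup\bigcup_nK_n$. In any cover of $L$ by open subsets of $M$, finitely many sets cover $K$, and hence also cover all but finitely many $K_n$. Finitely many more cover the remaining $K_n$. Thus $L$ is compact, and it is an upper bound of the sequence.

**Part 2.** Give $\omega^\omega$ the product topology, which is second countable. A convergent sequence takes only finitely many values in each coordinate, so it has an upper bound.

Let $f_\alpha\in\omega^\omega$ for $\alpha<\omega_1$. Since $\omega_1<\mathfrak b$, a single $g$ eventually dominates every $f_\alpha$. Hence $f_\alpha\le g+n_\alpha$ pointwise for some constant $n_\alpha\in\omega$. Uncountably many of the $n_\alpha$ are equal, so $\omega^\omega$ has calibre $\omega_1$. $\square$

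## 4. The companion results

Steps 1 and 2 use neither the calibre of $P$ nor a $P$-base at any point other than $x$. They therefore give a pointwise form of [6, Theorem 3.8].

**Corollary C.** *Let $P$ be a poset with a second-countable topology in which every convergent sequence has an upper bound; for example, $P=\mathcal K(M)$ with $M$ separable metrizable. If a compact space has a $P$-base at $x$ and is countably tight at $x$, then it is first countable at $x$.*

*Proof.* Otherwise, construct $C$ as in Step 1. By (a) and regularity, $x\in\overline C$. By (b), $x$ is not in the closure of any countable subset of $C$. This contradicts countable tightness at $x$. $\square$

Dow and Feng also solved Problem 8.6.9 of [3], on scattered spaces [6, Theorem 4.1 and Corollary 4.3]. The proof below keeps their calibre argument but needs no induction on scattered height.

**Proposition D.** *If $P$ is any poset of calibre $\omega_1$, then every scattered compact space $X$ with a $P$-base is countable. In particular, if $\omega_1<\mathfrak b$, then every scattered compact space with an $\omega^\omega$-base is countable.*

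*Proof.* Let $F$ be the set of points of $X$ that have no countable neighbourhood. Every compact set disjoint from $F$ is countable, so it suffices to show that $F=\emptyset$.

Suppose not. Since $X$ is scattered, some $x\in F$ has a closed neighbourhood $V$ with $V\cap F=\{x\}$. Let $(U_p)_{p\in P}$ be a $P$-base at $x$. As $V$ is uncountable, we can choose distinct points $y_\alpha\in V\setminus\{x\}$ and elements $p_\alpha\in P$ with $y_\alpha\notin U_{p_\alpha}$, for $\alpha<\omega_1$.

Some $r$ lies above $p_\alpha$ for uncountably many $\alpha$. Then $V\setminus U_r$ is an uncountable compact set disjoint from $F$, a contradiction. $\square$

**Remark.** The proof of Theorem B applies verbatim to regular spaces in which every open cover of size at most $\omega_1$ has a finite subcover. The proof of Corollary C applies verbatim to regular countably compact spaces.
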